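\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}
\newcommand{\br}{\bar\rho}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\title{Global large strong solutions to the compressible Navier--Stokes equations with density-dependent viscosities: the full range $\alpha>1$, $\gamma>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional isentropic compressible Navier--Stokes equations with pressure $a\rho^\gamma$ and viscosities proportional to $\rho^\alpha$. For every $\alpha>1$, every $\gamma>1$ and every initial velocity in $H^2$, we obtain a global strong solution when the far-field density is large and the density fluctuation is bounded in a weighted Sobolev space. For fluctuations in $H^1\cap W^{1,q}$ the same holds when $\alpha>\max\{1,(\gamma-3)/2\}$. The solutions obey an $H^1$ estimate that is uniform in time and in the far-field density. We show that the two ranges are exactly those in which this estimate is true.
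\end{abstract}

\section{Introduction}

The motion of an isentropic viscous gas in $\R^3$ is described by
\begin{equation}\label{cns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla(a\rho^\gamma)
=\dv\big(\rho^\alpha(\mu(\nabla u+\nabla u^\top)+\lambda\dv u\,\mathbb I_3)\big).
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, and the constants satisfy
\[
a>0,\quad\gamma>1,\quad\alpha\ge0,\quad\mu>0,\quad2\mu+3\lambda\ge0.
\]
Given a constant $\br>1$, we prescribe
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad(\rho,u)\to(\br,0)\quad\text{as }|x|\to\infty.
\end{equation}

For constant viscosities, global smooth solutions near a rest state go back to Matsumura--Nishida \cite{MN}, and solutions with small energy and vacuum to Huang--Li--Xin \cite{HLX}. For $\alpha>1$, Xin--Zhu \cite{XZ} constructed global solutions with small density and an expanding velocity.

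When $\alpha>1$, the kinematic viscosity grows with the density. One may therefore hope that an arbitrary velocity gives a global solution once $\br$ is large. Yu \cite{Yu} proved this for certain exponents with $4/3<\gamma\le\alpha\le2$. The main theorem of Huang--Li--Zhang \cite{HLZ} extends it to
\begin{equation}\label{old}
\alpha>\max\Big\{\frac{\gamma+1}2,\ \frac{5q(\gamma-1)}{2(4q-3)}\Big\},
\end{equation}
for $\rho_0-\br\in L^\gamma$, $\nabla\rho_0\in L^q$ with $3<q<6$, and $u_0\in H^2$.

Wider ranges can be read off from the theory in critical spaces. For smooth data, rescaling Danchin's theorem \cite{D00} gives $\alpha>\max\{1,(\gamma-1)/2\}$; see \cite{D26} for the dependence on the parameters and for variable viscosities. Fang--Zhang--Zi \cite{FZZ} used acoustic dispersion to weaken the smallness condition at low frequencies. Their theorem is stated for constant viscosities, and under the same rescaling its condition corresponds to $\alpha>\max\{1,(3\gamma-5)/6\}$. Each of these ranges bounds $\gamma$ in terms of $\alpha$. Our aim is to remove that bound, and to determine the role of the assumptions on $\rho_0$.

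We fix $q\in(3,6)$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and $L^rL^p$ for $L^r(0,T;L^p(\R^3))$. Let $\cH$ be the space with norm
\[
\|f\|_{\cH}=\sum_{|\beta|\le7}\big\|(1+|x|)^{|\beta|}\partial^\beta f\big\|_2 .
\]
The weight falls only on the derivatives of $f$. A strong solution on $[0,T]$ is one with $\inf\rho>0$ and
\begin{gather*}
\rho-\br\in C([0,T];H^1\cap W^{1,q}),\qquad u\in C([0,T];H^2)\cap L^2W^{2,q},\\
u_t\in L^\infty L^2\cap L^2H^1 .
\end{gather*}

Our first result covers the full range of exponents.

\begin{theorem}\label{th1}
Let $\alpha>1$, $\gamma>1$ and $X=\cH$. There is a constant $C_0=C_0(a,\mu,\lambda,\alpha,\gamma,q)$ with the following property. For every $M>0$ there is $\Lambda_0$, depending on $M$ and the same parameters, such that if
\begin{equation}\label{M}
\|\rho_0-\br\|_X+\|u_0\|_{H^2}\le M,\qquad\br\ge\Lambda_0,
\end{equation}
then \eqref{cns}--\eqref{data} has a unique global strong solution. It satisfies
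\begin{gather}
\tfrac23\br\le\rho\le\tfrac43\br,\label{dens}\\
\nabla u\in L^2(0,\infty;W^{1,q}),\qquad u_t\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1),\label{reg}\\
\sup_{t\ge0}\Big(\|u\|_{H^1}+\br^{\frac{\gamma-3}2}\|\rho-\br\|_{H^1}\Big)
\le C_0\Big(\|u_0\|_{H^2}+\br^{\frac{\gamma-3}2}\|\rho_0-\br\|_X\Big).\label{unif}
\end{gather}
\end{theorem}

The second result needs no weights and no extra derivatives.

\begin{theorem}\label{th2}
Let $\gamma>1$ and
\begin{equation}\label{range}
\alpha>\max\Big\{1,\frac{\gamma-3}2\Big\}.
\end{equation}
Then the statement of Theorem \ref{th1} holds with $X=H^1\cap W^{1,q}$. If
\[
\alpha>\alpha_1:=\max\Big\{\frac{\gamma+5}6,\frac{3\gamma-1}6\Big\},
\]
then $\Lambda_0$ depends on the data only through a bound for $\|\rho_0-\br\|_2+\|\nabla\rho_0\|_q+\|u_0\|_{H^2}$.
\end{theorem}

The third result shows that neither range can be enlarged, even to its endpoint.

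\begin{theorem}\label{th3}
Let $\gamma>1$, $0\le\alpha\le\max\{1,(\gamma-3)/2\}$, and $X=H^s$ with an integer $s\ge2$. For every $C_0$ there is $M$ with the following property. For all large $\br$ there are data with $\rho_0-\br,u_0\in C_c^\infty$ and $\|\rho_0-\br\|_X+\|u_0\|_{H^2}\le M$ for which no global strong solution satisfies \eqref{dens} and \eqref{unif}. One can take $u_0=0$ if $\alpha\le(\gamma-3)/2$, and $\rho_0\equiv\br$ if $\alpha\le1$.
\end{theorem}

\begin{remark}
Thus the statement of Theorem \ref{th1} holds for $X=\cH$ if and only if $\alpha>1$. It holds for $X=H^1\cap W^{1,q}$, or for $X=H^s$ with $s\ge2$, if and only if \eqref{range} holds. In particular, no amount of smoothness can replace the weights. Theorem \ref{th3} concerns the estimate \eqref{unif} and does not assert blow-up. We do not decide whether those solutions remain smooth.
\end{remark}

\begin{remark}
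Theorem \ref{th2} allows every $\alpha>1$ when $\gamma\le5$. Since $\alpha_1<(\gamma+1)/2$, its last assertion applies throughout \eqref{old}. Our hypotheses differ from those printed in \cite{HLZ} in two respects.

First, we assume $\nabla\rho_0\in L^2$. The momentum equation forces this for any solution in the class considered there.

Second, we assume $\rho_0-\br\in L^2$. This follows from the hypotheses of \cite{HLZ} when $\gamma\le2$. For $\gamma>2$ it is the condition of finite energy, which the energy estimate of \cite{HLZ} also requires: under \eqref{dens} the potential energy density is comparable to $\br^{\gamma-2}|\rho-\br|^2$, and not to $|\rho-\br|^\gamma$. We do not treat data of infinite energy.
\end{remark}

Let us explain the method. In units where the sound speed is one, the viscosity is $\kappa\sim\br^{\alpha-(\gamma+1)/2}$. The initial velocity has size $\br^{1-\alpha}\kappa$, so it is small compared with $\kappa$. The density fluctuation has size $1/\br$, and it may exceed any prescribed power of $\kappa$. Viscosity alone cannot control the sound waves that it generates, so we use their dispersion.

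For Theorem \ref{th2} we combine energy and Strichartz estimates, as in \cite{FZZ}, and use the effective velocity of Haspot \cite{Has} at high frequencies. The new point is that the estimates close at the level of $\dot H^1$, with an arbitrarily small loss. This admits sound waves of size $\kappa^{1/2+}$.

For Theorem \ref{th1} we first solve an irrotational system with artificial viscosity, a nonlinear version of the approximation of Hoff--Zumbrun \cite{HZ}. Vector fields give a global solution for data of size $1/|\log\kappa|$. This step uses ideas of Klainerman--Sideris \cite{KS}; see Jonov--Sideris \cite{JS} for a viscous wave equation. We then show that the true solution stays within $o(\kappa)$ of a corrected version of this flow. A splitting into an irrotational flow and a remainder of the size of the viscosity was used by Rousset--Sun \cite{RS} for the Navier--Stokes--Poisson system.

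For Theorem \ref{th3} we show that a wide plane wave of $L^2$ size $k\kappa^{1/2}$, with $k$ large, steepens before it disperses or is damped. For $\alpha\le1$ we use a sheared vortex instead.

Section \ref{s2} contains the rescaling and some standard tools. The a priori estimates are derived in Section \ref{s3}. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s4}, and Theorem \ref{th3} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $a,\mu,\lambda,\alpha,\gamma,q$. Set
\[
b=\frac{\gamma-1}2,\qquad\bar c=\sqrt{a\gamma}\,\br^{\,b},\qquad\nu=(2\mu+\lambda)\br^{\alpha-1},\qquad\kappa=\nu/\bar c,
\]
and
\[
\varrho(t,x)=\frac{\rho(t/\bar c,x)}{\br},\quad v(t,x)=\frac{u(t/\bar c,x)}{\bar c},\quad\sigma=\frac{\varrho^b-1}b,\quad V=(\sigma,v).
\]
Let $\mathbb Sv=(\mu(\nabla v+\nabla v^\top)+\lambda\dv v\,\mathbb I_3)/(2\mu+\lambda)$ and $\mu_*=\mu/(2\mu+\lambda)$. Then
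\[
L:=\dv\mathbb S=\mu_*\Delta+(1-\mu_*)\nabla\dv .
\]
The form $\mathbb Sv:\nabla v'$ is symmetric and pointwise nonnegative, and $\int\mathbb Sv:\nabla v\ge\mu_*\|\nabla v\|_2^2$. With $p(\varrho)=\varrho^\gamma/\gamma$, system \eqref{cns} becomes
\begin{equation}\label{cons}
\varrho_t+\dv(\varrho v)=0,\qquad\varrho(v_t+v\cdot\nabla v)+\nabla p(\varrho)=\kappa\dv(\varrho^\alpha\mathbb Sv).
\end{equation}
Equivalently,
\begin{equation}\label{sym}
\cP(V):=V_t+AV+Q(V,V)=\kappa\big(0,\ Lv+\cR(V)\big),
\end{equation}
where, for $W=(\theta,w)$,
\begin{gather*}
AV=(\dv v,\nabla\sigma),\qquad Q(V,W)=(v\cdot\nabla\theta+b\sigma\dv w,\ v\cdot\nabla w+b\sigma\nabla\theta),\\
\cR(V)=f(\sigma)Lv+(\mathbb Sv)\nabla g(\sigma).
\end{gather*}
The functions $f,g$ are smooth near $0$ and vanish there. They are defined by $f(\sigma)=\varrho^{\alpha-1}-1$ and $\nabla g(\sigma)=\alpha\varrho^{\alpha-2}\nabla\varrho$. Integration by parts gives
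\begin{equation}\label{skew}
\int Q(V,W)\cdot W=-\int\Big(\frac12|W|^2\dv v+b\,\theta\,w\cdot\nabla\sigma\Big).
\end{equation}
Under \eqref{dens}, the left side of \eqref{unif} is comparable to $\bar c\sup_t\|V\|_{H^1}$.

We use the standard local theory away from vacuum; see \cite{ZZ} and \cite[Lemma 2.1]{HLZ}. The last assertion below is the usual persistence of regularity.

\begin{lemma}[Local existence]\label{local}
Let $\inf\rho_0>0$, $\rho_0-\br\in H^1\cap W^{1,q}$ and $u_0\in H^2$. There is a unique strong solution on an interval $[0,T]$, where $T$ depends only on the parameters, $\br$, $\inf\rho_0$ and these norms. If also $\rho_0-\br\in H^2$, then $\rho-\br\in C([0,T];H^2)$ and $u\in L^2H^3$.
\end{lemma}

\begin{lemma}[Continuation]\label{cont}
Let $T^*$ be the maximal existence time. Suppose that on $(0,T^*)$ we have $1/2\le\varrho\le2$ and
\[
V\in L^\infty(H^1\cap W^{1,q}),\qquad\nabla V\in L^2L^2,\qquad\nabla^2v\in L^2(L^2\cap L^q).
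\]
Then $T^*=\infty$ and \eqref{reg} holds.
\end{lemma}

\begin{proof}
Here constants may depend on $\kappa$ and on the assumed bounds. The quantities $\|v\|_\infty$, $\|\nabla v\|_3$ and $\|\varrho_t\|_3$ are bounded, and $\|\varrho_t\|_2\le C\|\nabla V\|_2$. The function
\[
y(t)=\|\nabla V\|_2+\|\nabla^2v\|_2+\|\nabla v\|_\infty
\]
lies in $L^2(0,T^*)$, and $\|v_t\|_2\le Cy$ by \eqref{sym}. Differentiate the momentum equation in time and test with $v_t$. This gives
\begin{align*}
\frac d{dt}\int\varrho|v_t|^2+c\|\nabla v_t\|_2^2
&\le C\int\big(|\varrho_t||v_t+v\cdot\nabla v|+|\nabla v||v_t|\big)|v_t|\\
&\quad+C\int|\varrho_t|(1+|\nabla v|)|\nabla v_t|\ \le\ Cy\|\nabla v_t\|_2 .
\end{align*}
Hence $v_t\in L^\infty L^2\cap L^2H^1$ on $(0,T^*)$. The momentum equation also yields
\[
\|\nabla^2v\|_2\le C\big(1+\|\nabla\sigma\|_q\|\nabla v\|_{2q/(q-2)}\big)\le C\big(1+\|\nabla^2v\|_2^{3/q}\big).
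\]
So $v\in L^\infty H^2$, and Lemma \ref{local} rules out $T^*<\infty$.
\end{proof}

In the next lemma, $\Delta_j$ denotes the homogeneous Littlewood--Paley blocks. Part (i) is maximal regularity for the heat equation \cite{DM}, applied to the two Helmholtz components, together with $\dot B^1_{p,2}\subset\dot W^{1,p}$. Part (ii) is the Strichartz estimate \cite[Chapter 8]{BCD}. Part (iii) is a Gagliardo--Nirenberg inequality.

\begin{lemma}\label{tools}
\textup{(i)} If $2\le p\le6$ and $w_t-Lw=F$, then
\[
\|\nabla w\|_{L^\infty L^p}+\|\nabla^2w\|_{L^2L^p}\le C\big(\|w(0)\|_{\dot B^1_{p,2}}+\|F\|_{L^2L^p}\big).
\]
\textup{(ii)} If $r>2$ and $z_t-i|D|z=F$, then
\[
\|\Delta_jz\|_{L^rL^\infty}\le C_r2^{j(\frac32-\frac1r)}\big(\|\Delta_jz(0)\|_2+\|\Delta_jF\|_{L^1L^2}\big).
\]
\textup{(iii)} With $\vartheta=\frac{2(q-3)}{5q-6}$, one has $\|\phi\|_\infty\le C\|\phi\|_2^\vartheta\|\nabla\phi\|_q^{1-\vartheta}$.
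\end{lemma}

Finally we recall the relative energy estimate; compare \cite{FJN}.

\begin{lemma}\label{rel}
Let $V$ be a strong solution with $1/2\le\varrho\le2$. Let $\bar V=(\bar\sigma,\bar v)$ be smooth and compactly supported in $x$, with $r=(1+b\bar\sigma)^{1/b}\in[1/2,2]$. Then
\begin{align*}
\|V-\bar V\|_{L^\infty L^2}\le C&\exp\big(C\|\nabla\bar v\|_{L^1L^\infty}\big)\\
&\times\big(\|V_0-\bar V(0)\|_2+\|\cP(\bar V)\|_{L^1L^2}+\kappa^{1/2}\|\nabla\bar v\|_{L^2L^2}\big).
\end{align*}
Moreover $\|V\|_{L^\infty L^2}+\kappa^{1/2}\|\nabla v\|_{L^2L^2}\le C\|V_0\|_2$.
\end{lemma}

\begin{proof}
Let $H=p/(\gamma-1)$ and $\cP(\bar V)=(e_1,e_2)$. Then
\[
r_t+\dv(r\bar v)=r^{1-b}e_1,\qquad\bar v_t+\bar v\cdot\nabla\bar v+\nabla H'(r)=e_2 .
\]
Put $w=v-\bar v$ and
\[
\mathcal G=\int\Big(\frac12\varrho|w|^2+H(\varrho)-H(r)-H'(r)(\varrho-r)\Big),
\]
which is comparable to $\|V-\bar V\|_2^2$. From \eqref{cons},
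\begin{align*}
\mathcal G'+\kappa\int\varrho^\alpha\mathbb Sv:\nabla w
={}&-\int\varrho(w\cdot\nabla\bar v)\cdot w-\int\big(\varrho w\cdot e_2+r^b(\varrho-r)e_1\big)\\
&-\int\big(p(\varrho)-p(r)-p'(r)(\varrho-r)\big)\dv\bar v .
\end{align*}
Since $\mathbb Sv:\nabla w\ge-\frac14\mathbb S\bar v:\nabla\bar v$, Gronwall's inequality gives the first claim. The second is the identity with $\bar V=0$.
\end{proof}

\section{A priori estimates}\label{s3}

Throughout this section, $V$ is a strong solution of \eqref{sym} on $[0,T]$. No constant depends on $T$ or $\kappa$.

\subsection{Unweighted data}

Here we take $\kappa=1$. Fix a real even function $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ on $\{|\xi|\le1\}$. Write $\phi^\ell=\chi(D/K)\phi$ and $\phi^h=\phi-\phi^\ell$. The number $K\ge1$ is fixed in Lemma \ref{high} and depends only on $\mu_*$ and $q$. For $p\in\{2,q\}$ define
\begin{align*}
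\cE_0&=\|V\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}+\|\nabla\sigma^\ell\|_{L^2L^2}+\|\sigma^h\|_{L^2L^2},\\
\cE_p&=\|\nabla V\|_{L^\infty L^p}+\|\nabla^2v\|_{L^2L^p}+\|\nabla^2\sigma^\ell\|_{L^2L^p}+\|\nabla\sigma^h\|_{L^2L^p},\\
\cC&=\|\sigma\|_{L^\infty L^\infty}+\|V\|_{L^2L^\infty}+\|\nabla v\|_{L^2L^\infty}.
\end{align*}
The data are measured by
\[
I_0=\|V_0\|_2,\qquad I_p=\|\nabla\sigma_0\|_p+\|v_0\|_{\dot H^{5/2-3/p}},\qquad I_*=\|v_0\|_{\dot H^{1/2}}.
\]

\begin{proposition}\label{pr1}
There is $\delta_1>0$ such that $\cC\le\delta_1$ implies $2/3\le\varrho\le4/3$ and
\begin{gather}
\cE_0\le CI_0,\qquad\cE_2\le CI_2,\qquad\cE_q\le C(I_q+\min\{I_0,I_2\}),\label{levels}\\
\cC\le C\big(I_0+I_0^\vartheta I_q^{1-\vartheta}\big),\label{ctrl1}\\
\cC\le C(I_2+I_q)+C_s(I_0+I_2)^s(I_2+I_*)^{1-s}\qquad\text{for every }s\in(0,\tfrac12).\label{ctrl2}
\end{gather}
\end{proposition}

In the next four lemmas we assume $\cC\le\delta_1$, where $\delta_1\le1$ is small enough to give the bounds on $\varrho$. Write \eqref{sym} as
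\begin{equation}\label{lin}
V_t+AV-(0,Lv)=N=(F,G):=-Q(V,V)+(0,\cR(V)).
\end{equation}
We have $|Q(V,V)|\le C|V||\nabla V|$ and $|\cR|\le C(|\sigma||\nabla^2v|+|\nabla\sigma||\nabla v|)$. Therefore
\begin{equation}\label{N2}
\|N\|_{L^2L^p}+\|\cR\|_{L^2L^p}\le C\cC\cE_p .
\end{equation}

\begin{lemma}\label{zero}
$\cE_0\le CI_0$.
\end{lemma}

\begin{proof}
Lemma \ref{rel} bounds the first two terms of $\cE_0$. Let $n=\varrho-1$. Then $(\varrho v)_t+\nabla n=\dv\Sigma$, where
\[
\Sigma=\varrho^\alpha\mathbb Sv-\varrho v\otimes v-(p(\varrho)-p(1)-n)\mathbb I_3 .
\]
Since $\||V|^2\|_{L^2L^2}\le\cC\|V\|_{L^\infty L^2}\le CI_0$, we have $\|\Sigma\|_{L^2L^2}\le CI_0$. With $\mathcal J=(1-\Delta)^{-1}$,
\[
\frac d{dt}\int\varrho v\cdot\nabla\mathcal Jn+\|\nabla\mathcal J^{1/2}n\|_2^2=\|\mathcal J^{1/2}\dv(\varrho v)\|_2^2-\int\Sigma:\nabla^2\mathcal Jn .
\]
Also $\|\mathcal J^{1/2}\dv(\varrho v)\|_2\le\|\dv v\|_2+\|nv\|_2$. Integrating in time gives $\|\nabla\mathcal J^{1/2}n\|_{L^2L^2}\le CI_0$. The same bound holds for $\sigma$, because $|\sigma-n|\le C|V|^2$. It controls the last two terms of $\cE_0$.
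\end{proof}

\begin{lemma}\label{high}
If $K$ is large, then for $p\in\{2,q\}$
\[
\cE_p^h:=\|\nabla V^h\|_{L^\infty L^p}+\|\nabla^2v^h\|_{L^2L^p}+\|\nabla\sigma^h\|_{L^2L^p}\le C(I_p+\cC\cE_p).
\]
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $K$, and $C_K$ is not. The effective velocity $w=v^h-\nabla\Delta^{-1}\sigma^h$ satisfies
\[
w_t-Lw=G^h-\nabla\Delta^{-1}F^h+\nabla\Delta^{-1}\dv v^h .
\]
We have $\|w(0)\|_{\dot B^1_{p,2}}\le C_KI_p$, because $\dot H^{5/2-3/p}\subset\dot B^1_{p,2}$ and $\sigma_0^h$ has no frequencies below $1$. Lemma \ref{tools}(i) and \eqref{N2} give
\[
\|\nabla w\|_{L^\infty L^p}+\|\nabla^2w\|_{L^2L^p}\le C\|v^h\|_{L^2L^p}+C_K(I_p+\cC\cE_p).
\]
Next, $\nabla\dv v^h=\nabla\dv w+\nabla\sigma^h$. Hence
\[
(\partial_t+v\cdot\nabla+1)\nabla\sigma^h=-\nabla\dv w+(\nabla F+v\cdot\nabla\nabla\sigma)-v\cdot\nabla\nabla\sigma^\ell-\nabla F^\ell .
\]
The bracket is bounded pointwise by $C(|\nabla v||\nabla\sigma|+|\sigma||\nabla^2v|)$. By Bernstein's inequality and \eqref{N2}, the last three terms are at most $C_K\cC\cE_p$ in $L^2L^p$. The same is true of $(\dv v)\nabla\sigma^h$. The $L^p$ estimate for this damped transport equation therefore gives
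\[
\|\nabla\sigma^h\|_{L^\infty L^p}+\|\nabla\sigma^h\|_{L^2L^p}\le C\|\nabla^2w\|_{L^2L^p}+C_K(I_p+\cC\cE_p).
\]
Returning to $v^h=w+\nabla\Delta^{-1}\sigma^h$, we find $\cE_p^h\le C\|v^h\|_{L^2L^p}+C_K(I_p+\cC\cE_p)$. Finally $\|v^h\|_p\le CK^{-2}\|\nabla^2v^h\|_p$. So the first term is absorbed once $K$ is fixed large.
\end{proof}

\begin{lemma}\label{low}
Let $\cE^\ell=\|\nabla V^\ell\|_{L^\infty L^2}+\|\nabla^2V^\ell\|_{L^2L^2}$. Then
\begin{gather}
\|\cR\|_{L^1L^2}+\|\nabla N^\ell\|_{L^1L^2}\le C\cC\cE_2,\qquad\|N\|_{L^1L^2}\le C\cC(\cE_0+\cE_2),\label{N1}\\
\cE^\ell\le C(I_2+\cC\cE_2).\notag
\end{gather}
\end{lemma}

\begin{proof}
Split $V=\tilde V+V'$ with $\tilde V=(\sigma^\ell,v)$ and $V'=(\sigma^h,0)$. Then
\[
\|\tilde V\|_{L^2W^{1,\infty}}\le C\cC,\qquad\|\nabla^2\tilde V\|_{L^2L^2}+\|V'\|_{L^2H^1}\le C\cE_2 .
\]
Using $\|\nabla\tilde V\|_4^2\le C\|\tilde V\|_\infty\|\nabla^2\tilde V\|_2$, we obtain
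\begin{align*}
\|\nabla Q(\tilde V,\tilde V)\|_2&\le C\|\tilde V\|_\infty\|\nabla^2\tilde V\|_2,\\
\|Q(V,V')+Q(V',\tilde V)\|_2&\le C\big(\|V\|_\infty+\|\nabla\tilde V\|_\infty\big)\|V'\|_{H^1},\\
\|\cR\|_2&\le C\|V\|_\infty\|\nabla^2\tilde V\|_2+C\|\nabla v\|_\infty\|V'\|_{H^1}.
\end{align*}
Since $\|\nabla\phi^\ell\|_2\le C\|\phi\|_2$, this proves the first bound in \eqref{N1}. The second follows from it and from $\|\nabla V\|_{L^2L^2}\le\cE_0+\cE_2$.

For $|\xi|\le2K$, the solution operator of the linear part of \eqref{lin} has its symbol bounded by $Ce^{-c|\xi|^2t}$. Indeed, for small $\eta>0$ the quantity $|\hat V|^2+\eta\operatorname{Re}(i\xi\hat\sigma\cdot\overline{\hat v})$ is comparable to $|\hat V|^2$, and its time derivative is at most $-c|\xi|^2|\hat V|^2$. Duhamel's formula now gives $\cE^\ell\le C(I_2+\|\nabla N^\ell\|_{L^1L^2})$.
\end{proof}

Bernstein's inequality shows that $\cE_p\le C(\cE_p^h+\cE^\ell)$ and $\cE^\ell\le C\min\{\cE_0,\cE_2\}$. After decreasing $\delta_1$, the three lemmas give \eqref{levels}. The next lemma is where dispersion enters.

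\begin{lemma}\label{disp}
For $0<s<1/2$, $\ \|V^\ell\|_{L^2L^\infty}\le C_s(I_0+I_2)^s(I_2+I_*)^{1-s}$.
\end{lemma}

\begin{proof}
Let $c_j=\|\Delta_jV_0^\ell\|_2+\|\Delta_jN^\ell\|_{L^1L^2}$. By \eqref{N1} and \eqref{levels},
\[
c_j\le C\min\{I_0+I_2,\ 2^{-j}I_2\}.
\]
The symbol bound in the previous proof gives $\|\Delta_jV^\ell\|_{L^1L^2}\le C2^{-2j}c_j$.

Put $d=|D|^{-1}\dv v^\ell$ and $z=\sigma^\ell+id$. Then
\[
z_t-i|D|z=i\Delta d+F^\ell+i|D|^{-1}\dv G^\ell .
\]
The $j$th block of the right side is at most $Cc_j$ in $L^1L^2$. By Lemma \ref{tools}(ii) and Bernstein's inequality,
\[
\|\Delta_jz\|_{L^rL^\infty}\le C_r2^{j(\frac32-\frac1r)}c_j,\qquad\|\Delta_jz\|_{L^1L^\infty}\le C2^{-j/2}c_j .
\]
Choose $r>2$ with $\frac12=s+\frac{1-s}r$. H\"older's inequality in time gives $\|\Delta_jz\|_{L^2L^\infty}\le C_s2^{j(1-s)}c_j$. The sum of these bounds over $j$ is at most $C_s(I_0+I_2)^sI_2^{1-s}$. This controls $\sigma^\ell$ and the potential part of $v^\ell$.

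Let $y=\mathbb Pv$ be the divergence-free part of $v$. Since $\mathbb P$ annihilates gradients,
\[
y_t-\mu_*\Delta y=\mathbb P(\cR-\curl y\times v).
\]
Let $Y=\|y\|_{L^\infty\dot H^{1/2}}+\|y\|_{L^2\dot H^{3/2}}$, so that $\|\nabla y\|_{L^4L^2}\le Y$. Testing with $|D|y$ gives
\[
Y^2\le C\big(I_*^2+\cC Y^2+\|\cR\|_{L^{4/3}L^2}Y\big).
\]
By \eqref{N2} and \eqref{N1}, $\|\cR\|_{L^{4/3}L^2}\le CI_2$. Thus $Y\le C(I_*+I_2)$ if $\delta_1$ is small. Finally,
\[
\|\Delta_jy\|_{L^2L^\infty}\le C\min\{2^{j/2}I_0,Y\}\le C2^{js/2}I_0^sY^{1-s},
\]
and this is summable over $2^j\le CK$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr1}]
It remains to bound $\cC$. Let $I=\min\{I_0,I_2\}$. By \eqref{levels}, the norms of $\sigma^h$ in $L^\infty L^2\cap L^2L^2$ and of $\nabla v^h$ in $L^2L^2$ are at most $CI$. The Sobolev and Bernstein inequalities give
\[
\|\sigma^\ell\|_{L^\infty L^\infty}+\|\nabla v^\ell\|_{L^2L^\infty}\le C\cE^\ell\le CI,\qquad\|v^h\|_\infty\le C\|\nabla v^h\|_\infty .
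\]
Applying Lemma \ref{tools}(iii) to $\sigma^h$ and $\nabla v^h$, we find
\[
\cC\le C\big(\|V^\ell\|_{L^2L^\infty}+I+I^\vartheta I_q^{1-\vartheta}\big).
\]
The bound $\|V^\ell\|_{L^2L^\infty}\le C\|\nabla V^\ell\|_{L^2L^2}\le CI_0$ gives \eqref{ctrl1}. Lemma \ref{disp} gives \eqref{ctrl2}.
\end{proof}

\subsection{Weighted data}

Now let $0<\kappa\le1$, and set $l_\kappa=1+|\log\kappa|$ and $\varepsilon=\|\sigma_0\|_{\cH}$.

\begin{proposition}\label{pr2}
There is $\delta_2>0$ such that if
\begin{equation}\label{small}
\varepsilon l_\kappa\le\delta_2,\qquad\|v_0\|_{H^2}\le\delta_2\kappa,
\end{equation}
then $2/3\le\varrho\le4/3$ and
\[
\|V\|_{L^\infty H^2}+\kappa^{1/2}\big(\|\nabla\sigma\|_{L^2H^1}+\|\nabla v\|_{L^2H^2}\big)\le C(\varepsilon+\|v_0\|_{H^2}).
\]
\end{proposition}

Let $Z$ stand for any of the derivatives $\partial_i$ and the rotations $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. The rotations act on vector fields as Lie derivatives. Let $S=t\partial_t+x\cdot\nabla$. We write $\Gamma^J=S^kZ^\beta$, where $Z^\beta$ is a word of length $|\beta|$, and $|J|=k+|\beta|$. Any product of $j$ of these fields is a linear combination of the $\Gamma^J$ with $|J|\le j$. All of them preserve curl-free vector fields.

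\begin{lemma}\label{decay}
Let $W=(\theta,w)$ be smooth and rapidly decreasing in $x$, with $\curl w=0$ and $W_t+AW=F$. Then
\[
\|W(t)\|_\infty\le\frac C{1+t}\sum_{|J|\le3}\|\Gamma^JW(t)\|_2+C\|F(t)\|_{H^1}.
\]
\end{lemma}

\begin{proof}
For $t\le1$ this is Sobolev's inequality, so let $t\ge1$. Sobolev's inequality on the sphere and integration along rays give
\[
|x|^2|W(x)|^2\le C\sum_{|\beta|\le2}\|\Omega^\beta W\|_2\|\nabla\Omega^\beta W\|_2 .
\]
This settles the region $|x|\ge t/2$.

Let $\zeta=\zeta(x/t)\in[0,1]$ be a smooth cutoff, equal to $1$ for $|x|\le t/2$ and supported in $|x|\le3t/4$. The identity $\|\nabla(\zeta W)\|_2^2=\|A(\zeta W)\|_2^2+\|\curl(\zeta w)\|_2^2$ gives
\[
\|\zeta\nabla W\|_2\le\|\zeta AW\|_2+Ct^{-1}\|W\|_2 .
\]
Now $tAW=tF-SW+x\cdot\nabla W$, and $|x\cdot\nabla W|\le\frac34t|\nabla W|$ on the support of $\zeta$. Therefore
\[
\tfrac14\|\zeta\nabla W\|_2\le\|F\|_2+Ct^{-1}(\|W\|_2+\|SW\|_2).
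\]
The same estimate applies to each $\partial_iW$. We conclude with $\|\zeta W\|_\infty\le C\|\nabla(\zeta W)\|_{H^1}$.
\end{proof}

Consider the auxiliary parabolic system for $U=(\phi,\psi)$:
\begin{equation}\label{aux}
U_t+AU+Q(U,U)=\frac\kappa2\Delta U,\qquad U(0)=(\sigma_0,0).
\end{equation}

\begin{lemma}\label{model}
If $\varepsilon l_\kappa$ is small enough, then \eqref{aux} has a global solution with $\curl\psi=0$ and
\[
\|U\|_{L^\infty H^7}+\kappa^{1/2}\|\nabla U\|_{L^2H^7}\le C\varepsilon .
\]
Moreover $\|U(t)\|_{W^{4,\infty}}\le m_1(t)+m_2(t)$, where $m_1,m_2\ge0$ and
\begin{equation}\label{m12}
\|m_1\|_{L^1(0,\infty)}\le C\varepsilon l_\kappa,\qquad\|m_2\|_{L^2(0,\infty)}\le C\varepsilon\kappa^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\sigma_0\in C_c^\infty$. Such functions are dense in $\cH$, and the bounds below pass to the limit by compactness and Fatou's lemma. The local solution is then a Schwartz function of $x$, and it continues as long as its $H^7$ norm is bounded. The vorticity $\omega=\curl\psi$ solves $\omega_t+\curl(\omega\times\psi)=\frac\kappa2\Delta\omega$ with zero data, so it vanishes.

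The fields $Z$ commute with $\partial_t$, $A$ and $\Delta$, and obey the Leibniz rule on $Q$. For $S$ we have
\begin{gather*}
(S+1)(\partial_t+A)=(\partial_t+A)S,\qquad(S+1)\Delta=\Delta(S-1),\\
(S+1)Q(U,W)=Q(SU,W)+Q(U,SW).
\end{gather*}
Thus, for $\Gamma^J=S^kZ^\beta$,
\begin{equation}\label{comm}
(\partial_t+A)\Gamma^JU=\frac\kappa2\Delta(S-1)^kZ^\beta U-\sum Q(\Gamma^{J_1}U,\Gamma^{J_2}U).
\end{equation}
The sum runs over the terms of the Leibniz rule, so $|J_1|+|J_2|=|J|$. For a small fixed $\eta>0$ define
\[
E=\sum_{|J|\le7}\eta^k\|\Gamma^JU\|_2^2,\qquad D=\sum_{|J|\le7}\eta^k\|\nabla\Gamma^JU\|_2^2,\qquad m=\sum_{|J|\le4}\|\Gamma^JU\|_\infty .
\]
Then $E(0)\le C\varepsilon^2$.

Test \eqref{comm} with $\eta^k\Gamma^JU$ and sum. The viscous terms with fewer than $k$ factors $S$ contribute at most $C\eta^{1/2}\kappa D$. We fix $\eta$ so that they are absorbed. Each nonlinear term is at most $CmE^{1/2}\min\{E,D\}^{1/2}$, as the following three cases show.
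\begin{itemize}
\item If $|J_1|\le4$ and $|J_2|\le6$, this is H\"older's inequality.
\item If $|J_1|\ge5$, then $|J_2|\le2$. H\"older's inequality gives $CmE$, and one integration by parts gives $CmE^{1/2}D^{1/2}$.
\item If $|J_2|=7$, then $J_2=J$ and $\Gamma^{J_1}U=U$. H\"older's inequality gives $CmE^{1/2}D^{1/2}$, and \eqref{skew} gives $CmE$.
\end{itemize}
Hence
\begin{equation}\label{Eineq}
E'+c\kappa D\le CmE^{1/2}\min\{E,D\}^{1/2}.
\end{equation}

Next apply Lemma \ref{decay} to \eqref{comm} for $|J|\le4$. In the $H^1$ norm of a quadratic term the total order is at most $6$, so one factor is bounded by $Cm$. We get
\[
m\le C(1+t)^{-1}E^{1/2}+C\kappa D^{1/2}+CmE^{1/2}.
\]
Suppose that $\sup E+\kappa\int D\le C_1^2\varepsilon^2$ on some time interval starting at $0$, with $C_1\varepsilon$ small. Then the last term is absorbed, and $m\le m_1+m_2$ with
\[
m_1=\frac{CC_1\varepsilon}{1+t}\mathbf 1_{\{t\le1/\kappa\}},\qquad m_2=\frac{CC_1\varepsilon}{1+t}\mathbf 1_{\{t>1/\kappa\}}+C\kappa D^{1/2}.
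\]
These functions satisfy \eqref{m12} on that interval, with $CC_1$ in place of $C$. By \eqref{Eineq} and Young's inequality,
\[
E'+\tfrac c2\kappa D\le C(m_1+\kappa^{-1}m_2^2)E .
\]
It follows that
\[
\sup E+\kappa\int D\le C\varepsilon^2\exp(CC_1\varepsilon l_\kappa+CC_1^2\varepsilon^2).
\]
Choose $C_1$ large and then $\varepsilon l_\kappa$ small. The right side is then at most $\frac12C_1^2\varepsilon^2$, and a continuity argument finishes the proof.
\end{proof}

A change of velocity moves the artificial diffusion from the first equation of \eqref{aux} into the second. Put
\[
\bar V=(\phi,\bar v),\qquad\bar v=\psi-\frac\kappa2\nabla\phi,\qquad m=\|U\|_{W^{4,\infty}},\qquad n=\|\nabla U\|_{H^4}.
\]
By Lemma \ref{model},
\begin{equation}\label{mn}
m+n\le C\varepsilon,\qquad\int_0^\infty(\kappa n^2+mn)\,dt\le C\varepsilon^2l_\kappa .
\end{equation}

\begin{lemma}\label{resid}
We have
\[
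\cP(\bar V)=\kappa\big(0,L\bar v+\cR(\bar V)\big)+\frac{\kappa^2}4(0,\nabla\Delta\phi)+\mathfrak r,\qquad\|\mathfrak r\|_{H^2}\le C\kappa mn .
\]
\end{lemma}

\begin{proof}
Write $Q(U,U)=(Q_1,Q_2)$. Since $\psi$ and $\bar v$ are curl-free, $\nabla\dv\psi=\Delta\psi$ and $L\bar v=\Delta\bar v$. From \eqref{aux} we compute
\[
\phi_t+\dv\bar v=-Q_1,\qquad\bar v_t+\nabla\phi=\kappa L\bar v+\frac{\kappa^2}4\nabla\Delta\phi-Q_2+\frac\kappa2\nabla Q_1 .
\]
So the identity holds with
\[
\mathfrak r=Q(\bar V,\bar V)-Q(U,U)+\kappa\big(0,\tfrac12\nabla Q_1-\cR(\bar V)\big).
\]
Every term of $\mathfrak r$ is $\kappa$ times a product of two factors. One is bounded by $Cm$ in $W^{2,\infty}$, and the other by $Cn$ in $H^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr2}]
The difference $W=V-\bar V=(\theta,w)$ solves $W_t+AW-\kappa(0,Lw)=N$, where now
\[
N=-Q(V,W)-Q(W,\bar V)+\kappa\big(0,\cR(V)-\cR(\bar V)\big)-\frac{\kappa^2}4(0,\nabla\Delta\phi)-\mathfrak r .
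\]
Let $\cW=\|W\|_{H^2}$ and $\cD^2=\|\nabla\theta\|_{H^1}^2+\|\nabla w\|_{H^2}^2$. Initially,
\[
\cW(0)\le\|v_0\|_{H^2}+C\kappa\varepsilon\le C\delta_2\kappa .
\]
We work on an interval where $\cW\le\delta_2^{1/2}\kappa$, and estimate $\langle N,W\rangle_{H^2}$ term by term.

Consider first the terms linear in $W$. Use \eqref{skew} when all derivatives fall on the second argument of $Q(\bar V,W)$, and integrate by parts in $\int Q(W,\bar V)\cdot W$. This gives
\[
|\langle Q(\bar V,W)+Q(W,\bar V),W\rangle_{H^2}|\le Cm\cW\|\nabla W\|_{H^1}\le Cm_1\cW^2+Cm_2\cW\cD .
\]
Again by \eqref{skew},
\begin{align*}
|\langle Q(W,W),W\rangle_{H^2}|&\le C\big(\|\nabla w\|_\infty\|\nabla^2W\|_2^2+\|\nabla\theta\|_6\|\nabla^2w\|_3\|\nabla^2\theta\|_2\big)\\
&\quad+C\big(\|\nabla W\|_3^3+\|W\|_3\|W\|_6\|\nabla W\|_2\big)\ \le\ C\cW\cD^2 .
\end{align*}
The expression $\cR$ is bilinear in $(f(\sigma),g(\sigma))$ and $v$. The product rules in $\R^3$ therefore give
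\begin{align*}
\|\cR(V)-\cR(\bar V)\|_{H^1\cap L^{6/5}}&\le C\big(\|\sigma\|_{H^2}\|\nabla w\|_{H^2}+\|\theta\|_{H^2}\|\nabla\bar v\|_{H^2}\big)\\
&\le C\big((\varepsilon+\cW)\cD+n\cW\big).
\end{align*}
For any $G$ we have $|\langle G,w\rangle_{H^2}|\le C\|G\|_{H^1\cap L^{6/5}}\cD$. Also $|\langle\nabla\Delta\phi,w\rangle_{H^2}|\le Cn\cD$. Altogether,
\begin{equation}\label{W1}
\begin{aligned}
\frac d{dt}\cW^2+c\kappa\|\nabla w\|_{H^2}^2\le{}&C\delta_2^{1/2}\kappa\cD^2+Cm_1\cW^2+Cm_2\cW\cD\\
&+C\kappa n(\cW+\kappa)\cD+C\kappa mn\cW .
\end{aligned}
\end{equation}

The dissipation of $\theta$ comes from the cross term of \cite{MN}:
\begin{equation}\label{W2}
\frac d{dt}\langle w,\nabla\theta\rangle_{H^1}+\frac12\|\nabla\theta\|_{H^1}^2\le C\|\nabla w\|_{H^2}^2+C\|N\|_{H^1}^2 .
\end{equation}
The product rule $H^2\cdot H^1\subset H^1$ and the bounds above show that
\[
\|N\|_{H^1}\le C\delta_2^{1/2}\cD+Cn(\cW+\kappa).
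\]
For a small fixed $\eta>0$, the functional $\mathcal L=\cW^2+\eta\kappa\langle w,\nabla\theta\rangle_{H^1}$ is comparable to $\cW^2$. Add $\eta\kappa$ times \eqref{W2} to \eqref{W1}. For small $\delta_2$, Young's inequality gives
\[
\mathcal L'+c\kappa\cD^2\le C(m_1+\kappa^{-1}m_2^2)\mathcal L+C(\kappa n^2+mn)(\mathcal L+\kappa^2).
\]
By \eqref{m12}, \eqref{mn} and Gronwall's inequality,
\[
\sup\cW^2+\kappa\int\cD^2\le C\big(\|v_0\|_{H^2}^2+\kappa^2\varepsilon^2l_\kappa\big)\le C\delta_2^2\kappa^2 .
\]
This improves the assumption $\cW\le\delta_2^{1/2}\kappa$, so the estimate holds on all of $[0,T]$. Since $\kappa^2l_\kappa\le C$, adding the bounds for $\bar V$ from Lemma \ref{model} proves the stated inequality. The bounds on $\varrho$ follow from $H^2\subset L^\infty$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s4}

For either space $X$, and for $\br$ large compared with $M$, the chain rule gives $\|\sigma_0\|_X\le C\|\rho_0-\br\|_X/\br$. For $X=\cH$ one uses that the weighted derivatives of order at most $5$ are bounded. Set
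\[
e=\|\sigma_0\|_X+\|v_0\|_{H^2}\le CM(\br^{-1}+\bar c^{-1}).
\]
To obtain \eqref{unif} it suffices to prove $\sup_t\|V\|_{H^1}\le Ce$.

\begin{proof}[Proof of Theorem \ref{th2}]
The function $V(\kappa t,\kappa x)$ solves \eqref{sym} with viscosity $1$. Its data satisfy
\[
I_0\le C\kappa^{-3/2}e,\qquad I_2\le C\kappa^{-1/2}e,\qquad I_q\le C\kappa^{1-3/q}e,\qquad I_*\le CM/\nu .
\]
We claim that the right side of \eqref{ctrl1} or of \eqref{ctrl2} tends to $0$ as $\br\to\infty$. Recall that $\kappa$ is a constant multiple of $\br^{\alpha-(\gamma+1)/2}$.

Suppose $\alpha>\alpha_1$, and note that $\alpha_1=\frac{\gamma+1}2-\frac23\min\{1,b\}$. Then
\[
I_0\le CM\kappa^{-3/2}\br^{-\min\{1,b\}}\to0 .
\]
In $I_0^\vartheta I_q^{1-\vartheta}$ the powers of $\kappa$ cancel, so this product is at most $CM\br^{-\min\{1,b\}}$. Thus \eqref{ctrl1} proves the claim. Here $\|\nabla\rho_0\|_2$ has not been used, since it enters neither $I_0$ nor $I_q$.

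Suppose $\alpha\le\alpha_1$. Then $\kappa\to0$, and
\[
I_2+I_q+I_*\le CM\big(\kappa^{-1/2}\br^{-1}+\nu^{-1}\big)\le CM\big(\br^{\frac12(\frac{\gamma-3}2-\alpha)}+\br^{1-\alpha}\big).
\]
Both exponents are negative by \eqref{range}. Moreover $I_0$ is at most $CM$ times a fixed power of $\br$. So \eqref{ctrl2} proves the claim, if $s$ is chosen small in terms of $\alpha$ and $\gamma$.

Choose $\Lambda_0$ so that, for $\br\ge\Lambda_0$, the relevant right side and $\|\sigma_0\|_\infty$ are at most $\delta_1/2$. The quantity $\cC$ is continuous in $T$ and equals $\|\sigma_0\|_\infty$ at $T=0$. By Proposition \ref{pr1}, it stays at most $\delta_1/2$ up to the maximal existence time. Hence \eqref{dens} and \eqref{levels} hold up to that time. Lemma \ref{cont} gives global existence and \eqref{reg}. Undoing the dilation in the first two bounds of \eqref{levels} gives
\[
\|V(t)\|_2\le C\|V_0\|_2,\qquad\|\nabla V(t)\|_2\le C\|\nabla V_0\|_2 .
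\]
This proves \eqref{unif}. Uniqueness is part of Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $\cH\subset H^1\cap W^{1,q}$, Theorem \ref{th2} covers the range \eqref{range}. In the remaining case $1<\alpha\le(\gamma-3)/2$ we have $\kappa\to0$ as $\br\to\infty$, and
\[
\varepsilon l_\kappa\le CM\,\frac{1+\log\br}{\br}\to0,\qquad\frac{\|v_0\|_{H^2}}\kappa\le\frac M\nu\to0 .
\]
So \eqref{small} holds for large $\br$. Proposition \ref{pr2} then gives \eqref{dens}, \eqref{unif} and the hypotheses of Lemma \ref{cont}, up to the maximal existence time. Therefore the solution is global and satisfies \eqref{reg}.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s5}

We use a time $\tau>0$, a step $d\in(0,1]$ and a number $k\ge1$. They are chosen in this order, and then $\br\to\infty$. The constant $C$ may now depend on $s$, and $C_\tau$ also on $\tau$. Let $D_d$ be the difference quotient with step $d$ in a coordinate direction $x_i$.

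In each case we construct data whose norms in \eqref{M} are bounded in terms of $k$. We also construct numbers $h\to0$ and $\cA>0$, and a smooth compactly supported function $\bar V$ on $[0,\tau/h]$ with $|\bar V|\le C_\tau h$. They will satisfy
\begin{gather}
\|\varrho_0-1\|_{H^s}+\|v_0\|_{H^2}\le C\cA,\qquad\|\nabla\bar v\|_{L^1L^\infty}\le C_\tau,\label{c1}\\
\|V_0-\bar V(0)\|_2+\|\cP(\bar V)\|_{L^1L^2}+\kappa^{1/2}\|\nabla\bar v\|_{L^2L^2}\le C_\tau\cA\big(k^{-1/2}+o(1)\big),\label{c2}\\
\|D_d\bar V(\tau/h)\|_2\ge\cA\|D_d\Phi(\tau)\|_2 .\label{c3}
\end{gather}
Here $\Phi$ is a fixed smooth profile such that $\|\partial_i\Phi(\tau)\|_2$ is unbounded in $\tau$.

These properties imply the theorem. If a global strong solution satisfies \eqref{dens}, then Lemma \ref{rel} and $\|D_dV\|_2\le\|\nabla V\|_2$ give
\[
\|\nabla V(\tau/h)\|_2\ge\cA\Big(\|D_d\Phi(\tau)\|_2-C_\tau d^{-1}\big(k^{-1/2}+o(1)\big)\Big).
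\]
Choosing $\tau$, $d$ and $k$ in turn, we make the bracket as large as we wish for all large $\br$. On the other hand, \eqref{unif} and \eqref{c1} would give $\|\nabla V\|_2\le CC_0\cA$.

\medskip
\noindent\textbf{Case 1: $\alpha\le(\gamma-3)/2$.}
Write $y=(y_1,y')$. Take $B_0\in C_c^\infty(\R^3)$ odd in $y_1$ and supported in $|y_1|\le1$, with $|\partial_1B_0|\le1$ and $\partial_1B_0=-1$ near the origin. The solution of Burgers' equation
\[
B_\tau+B\partial_1B=0,\qquad B(0)=B_0,
\]
is smooth for $|\tau|<1$. It is odd in $y_1$ and has support in a fixed compact subset of $\{|y_1|\le1\}$. Hence $\Psi=\int_{-\infty}^{y_1}B\,dy_1$ is also compactly supported. Along characteristics one finds
\[
\|\partial_1B(\tau)\|_2^2=\int\frac{|\partial_1B_0|^2}{1+\tau\partial_1B_0}\,dy\to\infty\qquad\text{as }\tau\uparrow1 .
\]
We take $\Phi=B$, $i=1$ and $\tau<1$.

Let $h=k\kappa$, $R=\kappa^{-1/2}$ and $\cA=hR/(1+b)$. For $|t|\le\tau/h$ define
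\[
V_+(t,x)=(\sigma_+,v_+)=\frac h{1+b}\big(B,\ B,\ R^{-1}\nabla_{y'}\Psi\big)(ht,\ x_1-t,\ x'/R).
\]
Let $V_-(t)=(\sigma_+,-v_+)(-t)$ and $\bar V=V_++V_-$. We take $V_0=\bar V(0)$. Then $u_0=0$ and
\[
\|\rho_0-\br\|_{H^s}\le C\br\cA\le Ck\br\kappa^{1/2}\le Ck,
\]
where the last step uses $\alpha\le(\gamma-3)/2$. Also \eqref{c1} holds.

In the equations for $\sigma$ and $v_1$, the terms of orders $h$ and $h^2$ that contain no negative power of $R$ cancel by Burgers' equation. In the equations for $v_2$ and $v_3$, the terms of order $h/R$ cancel because $\partial_1\Psi=B$. Thus
\[
|\cP(V_+)|\le C_\tau(hR^{-2}+h^2R^{-1}),
\]
and $\cP(V_+)$ is supported in a set of measure at most $CR^2$. By time reversal the same holds for $V_-$. The supports of $V_+$ and $V_-$ meet only for $t\le1$, and there $|Q(V_+,V_-)|+|Q(V_-,V_+)|\le C_\tau h^2$. The left side of \eqref{c2} is therefore at most
\[
C_\tau\cA\Big(\frac1{hR^2}+\frac1R+h+\sqrt{\frac\kappa h}\Big)=C_\tau\cA\big(k^{-1}+k^{-1/2}+o(1)\big).
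\]
At time $\tau/h$ the two waves are far apart, which gives \eqref{c3}.

\medskip
\noindent\textbf{Case 2: $\alpha\le1$.}
Let $h=k/\bar c$, $R=k$ and $\cA=hR^{1/2}$. Use polar coordinates $(r,\varphi)$ in the $(x_1,x_2)$-plane, and put $y=x_3/R$. Fix nonzero functions $\omega\in C_c^\infty((1,2))$ and $\chi\in C_c^\infty(\R)$, and set
\[
\Phi=\chi(y)\omega(r)\cos\big(\varphi-\tau\chi(y)\omega(r)\big),\qquad\Pi=-\chi(y)^2\int_r^\infty r'\omega(r')^2\,dr' .
\]
In the variables $(x_1,x_2,y)$ we have $\|\partial_r\Phi(\tau)\|_2\ge c\tau-C$. So $\|\partial_i\Phi(\tau)\|_2$ is unbounded for $i=1$ or $i=2$.

Since $\Phi$ has zero angular mean, there is a unique $\Xi$ with zero angular mean and $\partial_\varphi\Xi=-r\partial_y\Phi$. The compactly supported field
\[
Y=(r\chi\omega+R^{-1}\Xi)e_\varphi+\Phi e_3
\]
is divergence-free. We have $\partial_r\Pi=r\chi^2\omega^2$ and $\Phi_\tau+\chi\omega\partial_\varphi\Phi=0$. Hence
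\[
|Y_\tau+Y\cdot\nabla Y+\nabla\Pi|\le C_\tau/R,
\]
and the left side is supported in a set of measure at most $CR$.

Take $\bar V(t)=(h^2\Pi,hY(ht))$, $\rho_0\equiv\br$ and $u_0=kY(0)$. Then $v_0=hY(0)$ and $\|u_0\|_{H^2}\le Ck^{3/2}$. The bounds \eqref{c1} hold, and \eqref{c3} follows from the third component of $Y$. We have $|\cP(\bar V)|\le C_\tau(h^2/R+h^3)$ and $\|V_0-\bar V(0)\|_2\le Ch\cA$. Since $\alpha\le1$, we also have $\kappa/h=\nu/k\le C/k$. The left side of \eqref{c2} is therefore at most
\[
C_\tau\cA\Big(h+\frac1R+\sqrt{\frac\kappa h}\Big)\le C_\tau\cA\big(k^{-1/2}+o(1)\big).
\]
This completes the proof of Theorem \ref{th3}.\qed

\end{document}
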